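\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{statement}[thm]{}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cext}{\widehat{\mathrm{Ext}}{}}
\newcommand{\ac}{\mathsf{(AC)}}
\newcommand{\arc}{\mathsf{(ARC)}}
\newcommand{\garc}{\mathsf{(GARC)}}
\newcommand{\sac}{\mathsf{(SAC)}}
\newcommand{\sacc}{\mathsf{(SACC)}}
\numberwithin{equation}{section}

\begin{document}
\title{Auslander-Reiten duality and the \v{C}ech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

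\begin{abstract}
Celikbas and Takahashi established a form of Auslander-Reiten duality over Cohen-Macaulay local rings.
We derive it by dimension shifting along one exact sequence, the \v{C}ech complex of the module.
We also prove their theorem on the Auslander-Reiten condition without any change of rings.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Auslander-Reiten conjecture} \cite{AR} predicts that a finitely generated module $M$ with $\Ext_R^{>0}(M,M\oplus R)=0$ is projective.
It was posed for Artin algebras, where a counterexample has recently been announced \cite{OA}, and it has been widely studied for commutative Noetherian local rings, which are the subject of this note.
Over Gorenstein local rings, Araya \cite{A} reduced it to dimension at most one by means of \emph{Auslander-Reiten duality} \cite{Au,Bu,Y}.
This led Celikbas and Takahashi to the following duality, the main theorem of \cite{CT}.
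Here $\cext$ is Tate cohomology, and $(-)^\ast$, $(-)^\dag$, $(-)^\vee$ are the duals with respect to the ring, the canonical module and the injective hull of the residue field.

\begin{thm}[Celikbas-Takahashi]\label{main}
Suppose that $R$ is a Cohen-Macaulay local ring of dimension $d$ admitting a canonical module.
If $X$ is totally reflexive, and $M$ is maximal Cohen-Macaulay and locally free on the punctured spectrum, then
$$
\cext_R^i(X,M)\cong\cext_R^{(d-1)-i}(X^\ast,M^\dag)^\vee\quad\text{for every }i\in\ZZ.
$$
\end{thm}

The proof in \cite{CT} rests on the classical Auslander-Reiten formula \cite[(3.10)]{Y}, to which the theorem is reduced through transposes, syzygies and adjunctions in the derived category.
Ono and Yoshino \cite{OY} later derived that formula from a theorem on truncations of complexes.
Sadeghi and Takahashi \cite[Theorem 2.8 and Corollary 2.9]{ST} reproved Theorem \ref{main}, under a weaker freeness hypothesis, using transposes, local duality and a spectral sequence.

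Our aim is a simpler proof.
The \v{C}ech complex joins $M$ to $M^{\dag\vee}$ through $d$ flat modules, and Tate cohomology vanishes on flat modules.
Dimension shifting and Hom-tensor adjunction then give
$$
\cext_R^i(X,M)\cong\cext_R^{i-d}(X,M^{\dag\vee})\cong\cext_R^{(d-1)-i}(X^\ast,M^\dag)^\vee,
$$
and this is the whole argument.
It uses no transpose, spectral sequence, derived category or earlier form of Auslander-Reiten duality.
The only outside results it needs are the textbook facts on local cohomology recalled in \ref{cech}.

The closest earlier arguments that we know concern Gorenstein isolated singularities.
Murfet \cite[\S\S3--4]{Mu} combines complete resolutions with the \v{C}ech complex; he constructs complete injective resolutions by homological perturbation, and obtains from them the duality together with an explicit residue formula.
Wemyss \cite[Theorem 4.28]{W} works with the transpose and shifts dimension along the minimal injective resolution of the ring.
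The use of the \v{C}ech complex and of dimension shifting should be credited to these sources.
The simplification comes from taking the \v{C}ech complex of $M$ itself as the sequence along which to shift.

The other theorem in the introduction of \cite{CT} compares the following conditions on a local ring $R$, in which $M$ and $N$ range over the finitely generated modules.
\begin{quote}
\begin{enumerate}
\item[$\ac$]
Each $M$ has a bound $b_M\ge0$ such that, for all $N$, $\Ext_R^{\gg0}(M,N)=0$ implies $\Ext_R^{>b_M}(M,N)=0$.
\item[$\arc$]
$\Ext_R^{>0}(M,M\oplus R)=0$ implies that $M$ is free.
\item[$\garc$]
For each $n\ge0$, $\Ext_R^{>n}(M,M\oplus R)=0$ implies $\pd_RM\le n$.
\item[$\sac$]
$\Ext_R^{>0}(M,R)=0=\Ext_R^{\gg0}(M,M)$ implies $\Ext_R^{>0}(M,M)=0$.
\item[$\sacc$]
The implication in $\sac$ holds for all $M$ of constant rank.
\end{enumerate}
\end{quote}

\begin{thm}[Celikbas-Takahashi]\label{second}
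Over any commutative Noetherian local ring $R$,
$$
\ac\Longrightarrow\sac\Longrightarrow\sacc
\qquad\text{and}\qquad
\sac\Longleftrightarrow\garc.
$$
If $\depth R>0$, then also $\sacc\Longrightarrow\arc$.
\end{thm}

In \cite{CT} the last implication is obtained by passing from $R$ to $R/xR$ and back.
We stay over $R$ and show directly that $\sacc$ implies $\garc$ in positive depth.
This stronger statement is due to Dey, Kumashiro and Sarkar \cite[\S2]{DKS}, who deduce it from Theorem \ref{second} by a further change of rings.

Theorems \ref{main} and \ref{second} are proved in Sections 3 and 4, independently of each other.
In Section 5 we note that the first proof also determines exactly when the duality holds.

\section{Basic definitions}

We fix notation and recall the standard material on which the proofs depend.

\begin{statement}
The ring $(R,\m,k)$ is commutative, Noetherian and local, of dimension $d$.
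We write $(-)^\ast=\Hom_R(-,R)$ and $(-)^\vee=\Hom_R(-,\mathrm{E}_R(k))$.
When $R$ is Cohen-Macaulay with canonical module $\omega$, we write $(-)^\dag=\Hom_R(-,\omega)$.
Totally reflexive and maximal Cohen-Macaulay modules are finitely generated by definition.
Other modules may be infinitely generated, except in Section 4.
\end{statement}

\begin{statement}\label{complete}
A finitely generated module $X$ is \emph{totally reflexive} if $X\to X^{\ast\ast}$ is bijective and $\Ext_R^{>0}(X\oplus X^\ast,R)=0$.
In that case, take minimal free resolutions $F\to X$ and $G\to X^\ast$, and splice $F$ with $G^\ast$ along $F_0\to X\cong X^{\ast\ast}\to G_0^\ast$.
The result is the \emph{complete resolution}
$$
T=(\cdots\to F_1\to F_0\to G_0^\ast\to G_1^\ast\to\cdots),\qquad T_0=F_0.
$$
Both $T$ and $T^\ast$ are exact.
Interchanging $F$ and $G$ shows that the complete resolution of $X^\ast$ is $T^\ast$, with $(T_{-1-n})^\ast$ placed in degree $n$.
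\end{statement}

\begin{statement}\label{tate}
For any module $N$ and any $i\in\ZZ$, the \emph{Tate cohomology} is
$$
\cext_R^i(X,N)=\HH^i(\Hom_R(T,N));
$$
see \cite{AM,Bu}.
In \cite{CT} it is defined as $\Hom_R(\Omega^iX,N)$ modulo the maps that factor through free modules, where $\Omega^iX=\Coker(T_{i+1}\to T_i)\subseteq T_{i-1}$.
The two definitions agree.
Indeed, the $i$-cocycles are the maps $\Omega^iX\to N$, and the coboundaries are those that extend to the free module $T_{i-1}$.
Since $T^\ast$ is exact, every map $\Omega^iX\to R$ extends to $T_{i-1}$, and hence so does every map that factors through a free module.
\end{statement}

\begin{statement}\label{cech}
The \emph{\v{C}ech complex} on a system of parameters $x_1,\dots,x_d$ of $R$ is
$$
C=(0\to C^0\to\cdots\to C^d\to0),\qquad C^0=R,\quad C^j=\bigoplus_{i_1<\cdots<i_j}R_{x_{i_1}\cdots x_{i_j}}.
$$
We use two facts about it.
\begin{enumerate}[(1)]
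\item
For a finitely generated module $M$, one has $\HH^j(M\otimes_RC)\cong\HH_\m^j(M)$, and this is zero for $j<\depth M$; see \cite[3.5.6 and 3.5.7]{BH}.
\item
If $R$ is Cohen-Macaulay with canonical module $\omega$, then $\HH^d(C)\cong\HH^d_\m(R)\cong\omega^\vee$; see \cite[3.5.9]{BH}.
\end{enumerate}
\end{statement}

\section{A short proof of the duality theorem}

We begin with two standard formal properties of Tate cohomology.

\begin{lem}\label{formal}
Let $X$ be a totally reflexive module and let $i\in\ZZ$.
\begin{enumerate}[\rm(1)]
\item
If $0\to A\to B^1\to\cdots\to B^n\to D\to0$ is exact and each $B^j$ is flat, then $\cext_R^i(X,A)\cong\cext_R^{i-n}(X,D)$.
\item
For every module $N$ one has $\cext_R^i(X,N^\vee)\cong\cext_R^{-1-i}(X^\ast,N)^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the complete resolution of $X$; its terms are free of finite rank.

(1) The case $n=0$ is trivial, and by breaking the sequence into short exact sequences we may assume $n=1$.
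Then
$$
0\to\Hom_R(T,A)\to\Hom_R(T,B^1)\to\Hom_R(T,D)\to0
$$
is an exact sequence of complexes.
The middle complex is $T^\ast\otimes_RB^1$, which is exact because $T^\ast$ is exact and $B^1$ is flat.
So the connecting maps are isomorphisms.

(2) There are isomorphisms $\Hom_R(T_i,N^\vee)\cong(T_i\otimes_RN)^\vee\cong\Hom_R(T_i^\ast,N)^\vee$, compatible with the differentials.
By \ref{complete}, $T_i^\ast$ is the term of degree $-1-i$ in the complete resolution of $X^\ast$.
As $(-)^\vee$ is exact, the assertion follows on taking cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $M$ is maximal Cohen-Macaulay, \ref{cech}(1) shows that $M\otimes_RC$ has no cohomology below degree $d$.
By right exactness of the tensor product and \ref{cech}(2), its cohomology in degree $d$ is $M\otimes_R\omega^\vee$.
The evaluation map $M\otimes_R\omega^\vee\to\Hom_R(M,\omega)^\vee=M^{\dag\vee}$ is bijective, because both sides are right exact in $M$ and the map is bijective for $R$.
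Thus we have an exact sequence
\begin{equation}\label{key}
0\to M\to M\otimes_RC^1\to\cdots\to M\otimes_RC^d\to M^{\dag\vee}\to0,
\end{equation}
which reads $M\cong M^{\dag\vee}$ when $d=0$.

Each of the $d$ middle terms is a direct sum of modules $M_x$ with $x\in\m$.
A prime $\p$ not containing $x$ differs from $\m$, so $M_\p$ is free.
Hence $M_x$ is flat over $R_x$, and therefore over $R$.
The two parts of Lemma \ref{formal} now give
$$
\cext_R^i(X,M)\cong\cext_R^{i-d}(X,M^{\dag\vee})\cong\cext_R^{(d-1)-i}(X^\ast,M^\dag)^\vee.
$$
\end{proof}

\section{On the Auslander-Reiten condition}

In this section modules are finitely generated, and $\Omega^nM$ is the $n$-th syzygy in a minimal free resolution of $M$.
A module $M$ has \emph{constant rank} if the modules $M_\p$, for $\p$ associated to $R$, are all free of the same rank.
This property passes to syzygies and to finite direct sums.
We need two familiar observations.

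\begin{statement}\label{split}
If $\Ext_R^1(\Omega^nM,\Omega^{n+1}M)=0$, then the free cover of $\Omega^nM$ splits, so $\pd_RM\le n$.
\end{statement}

\begin{statement}\label{top}
If $M\ne0$ and $p=\pd_RM$ is finite, then $\Ext_R^p(M,R)\neq0$, by minimality of the resolution and Nakayama's lemma.
\end{statement}

Let $\langle M\rangle$ be the smallest class of modules that contains $M$ and $R$ and has the \emph{two-out-of-three property}: if it contains two terms of a short exact sequence, then it contains the third.
This class is closed under finite direct sums and syzygies.

\begin{lem}\label{thick}
If $\Ext_R^{\gg0}(M,M\oplus R)=0$, then $\Ext_R^{\gg0}(A,B)=0$ for all $A,B\in\langle M\rangle$.
\end{lem}

\begin{proof}
The modules $B$ with $\Ext_R^{\gg0}(M,B)=0$ form a class that contains $M$ and $R$ and has the two-out-of-three property, so this class contains $\langle M\rangle$.
For a fixed $B\in\langle M\rangle$, the same reasoning now applies to the modules $A$ with $\Ext_R^{\gg0}(A,B)=0$.
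\end{proof}

The next result contains all the nontrivial implications.
Case (1) is due to Christensen and Holm \cite[(2.3)]{CH}, and the idea of testing on the sum of two consecutive syzygies is taken from \cite[Theorem 4.8]{CT}.

\begin{prop}\label{finite}
Suppose that $\Ext_R^{\gg0}(M,M\oplus R)=0$.
Then $\pd_RM<\infty$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $R$ satisfies $\ac$.
\item $R$ satisfies $\sac$.
\item $R$ satisfies $\sacc$ and $\depth R>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $b=b_M$.
Lemma \ref{thick} gives $\Ext_R^{\gg0}(M,\Omega^{b+1}M)=0$.
Hence $\Ext_R^1(\Omega^bM,\Omega^{b+1}M)\cong\Ext_R^{b+1}(M,\Omega^{b+1}M)=0$, and \ref{split} applies.

(2) Let $L\in\langle M\rangle$.
By Lemma \ref{thick} we can choose $n\ge0$ with $\Ext_R^{>n}(L,R)=0$, and then $Y=\Omega^nL\oplus\Omega^{n+1}L$ satisfies $\Ext_R^{>0}(Y,R)=0=\Ext_R^{\gg0}(Y,Y)$.
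Now $\sac$ gives $\Ext_R^1(Y,Y)=0$, so $\pd_RL\le n$ by \ref{split}.
Take $L=M$.

(3) Choose a nonzerodivisor $x\in\m$, and put $N=\Omega^1M$ and $L=N/xN$.
As $N$ embeds in a free module, $0\to N\xrightarrow{x}N\to L\to0$ is exact, so $L\in\langle M\rangle$.
No associated prime of $R$ contains $x$, so $L$ has constant rank zero.
The module $Y$ formed from $L$ as in (2) therefore has constant rank, and the same argument, with $\sacc$ in place of $\sac$, gives $\pd_RL<\infty$.
Since $x$ kills $\Tor_j^R(N,k)$, this module embeds in $\Tor_j^R(L,k)$ for every $j$.
Thus $N$, and with it $M$, has finite projective dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{finite} and \ref{top}, each of $\ac$ and $\sac$ implies $\garc$, and so does $\sacc$ when $\depth R>0$.
Next assume $\garc$.
Its case $n=0$ is $\arc$.
If $\Ext_R^{>0}(M,R)=0=\Ext_R^{\gg0}(M,M)$, then $\pd_RM<\infty$ by $\garc$, and $M$ is free by \ref{top}; hence $\sac$ holds.
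Finally, $\sacc$ is a special case of $\sac$.
\end{proof}

\section{Further remarks on the duality theorem}

The proof of Theorem \ref{main} uses local freeness only to make Tate cohomology vanish on the middle terms of \eqref{key}.
This gives a necessary and sufficient condition for the duality.
The last assertion below is, up to Matlis duality, the refinement of Sadeghi and Takahashi \cite[Corollary 2.9]{ST}.

\begin{prop}
Let $R$ be Cohen-Macaulay with a canonical module, let $X$ be totally reflexive, and let $M$ be maximal Cohen-Macaulay.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$\cext_R^i(X,M)$ has finite length for all $i\in\ZZ$.
\item
$\cext_R^i(X,M)\cong\cext_R^{(d-1)-i}(X^\ast,M^\dag)^\vee$ for all $i\in\ZZ$.
\end{enumerate}
Both hold if, for each prime $\p\ne\m$, at least one of $X_\p$ and $M_\p$ is free.
\end{prop}

\begin{proof}
Let $T$ be the complete resolution of $X$.
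Assume (1).
For $x\in\m$ the complex $\Hom_R(T,M_x)\cong\Hom_R(T,M)_x$ is exact.
This is the only consequence of flatness used in Lemma \ref{formal}(1), so the proof of Theorem \ref{main} applies and gives (2).
Conversely, the Matlis dual of a finitely generated module is Artinian.
Hence (2) makes the finitely generated module $\cext_R^i(X,M)$ Artinian, which gives (1).

For the last assertion, note that $\Hom_R(T,M)_\p\cong T_\p^\ast\otimes_{R_\p}M_\p$.
This complex is exact if $M_\p$ is free.
It is also exact if $X_\p$ is free, because $T_\p$ is then split exact.
Thus each $\cext_R^i(X,M)$ is supported in $\{\m\}$, and (1) holds.
\end{proof}

\end{document}
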